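\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\tens}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\AG}{{}_A\mathcal{G}}
\newcommand{\AGA}{{}_A\mathcal{G}_A}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dn}{\nabla\mkern-12mu\nabla}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Bianchi identities without extendability]{Quantum Bianchi identities and monoidal DG categories for arbitrary bimodule connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum Riemannian geometry, bimodule connection, DG category, Bianchi identity, characteristic class, Einstein tensor}

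\begin{abstract}
Beggs and Majid proved that extendable bimodule connections whose curvature is a bimodule map form a monoidal DG category, and deduced an antisymmetry of the quantum Riemann tensor. We remove both hypotheses. Any class of bimodule connections closed under tensor products forms a monoidal DG category over a unique smallest cover of the exterior algebra, whose differential need not square to zero. The cover is trivial exactly under the earlier hypotheses, and we bound its size sharply. In the original exterior algebra this gives the curvature of every tensor product and a Riemann antisymmetry for every metric compatible connection. The unmodified identities are false in general. We also show that metric traces of the curvature give de Rham classes which depend on the connection only through its braiding, and we prove a contracted Bianchi identity for volume preserving connections. Examples include $S_3$, the bicrossproduct spacetime and Weyl algebras.
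\end{abstract}

\maketitle

\section{Introduction}

Quantum Riemannian geometry \cite{BMbook} starts from an algebra $A$ and a differential calculus $(\Omega,\extd)$. To form tensor products, and so to speak of metric compatibility, one uses bimodule connections, which come with a braiding $\sigma_E:E\tens_A\Omega^1\to\Omega^1\tens_AE$. Their curvature $R_E$ is left linear but often not right linear, and it was pointed out already in \cite{DMMM} that it behaves badly under tensor products. The strongest general result known to us is that of Beggs and Majid \cite[Theorem 5.7, Corollary 5.8]{BM}, see also \cite[Chapter 4]{BMbook}. They assume that
\begin{itemize}
\item[(H1)] $\sigma_E$ extends to forms of all degrees, and
\item[(H2)] $R_E$ is a bimodule map,
\end{itemize}
and show that such connections form a monoidal DG category $\AGA$ in which
\begin{equation}\label{old}
R_{E\tens F}=R_E\tens\id+(\sigma_E\tens\id)(\id\tens R_F).
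\end{equation}
Applied to a parallel metric, this is the quantum form of $R_{abcd}=-R_{bacd}$. The hypotheses are restrictive. Among the connections studied in \cite{BM} on $S_3$ and on the bicrossproduct spacetime, only flat ones satisfy them.

In this paper we treat all bimodule connections, over any field and any calculus. We replace $\Omega$ by a \emph{cover}, which has the same functions and $1$-forms but fewer relations in higher degree, and whose differential $\delta$ need not square to zero. Theorems~\ref{main} and~\ref{minimal} give a monoidal DG category of all bimodule connections and determine the smallest cover needed for a given class. This cover is $\Omega$ exactly under (H1) and (H2), and we then recover the theorem of \cite{BM}. Theorem~\ref{formula} and Corollary~\ref{antisym} give versions of (\ref{old}) and of Riemann antisymmetry that hold in $\Omega$ itself without either hypothesis.

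One might hope to keep the statements of \cite{BM} unchanged, but this is impossible. For a quadratic calculus, (H1) and (H2) hold precisely when the curvature of $E\tens_AF$ is determined by that of $F$ (Theorem~\ref{necessary}). On $S_3$ there is a flat connection whose tensor square is curved, and there is a quantum Levi-Civita connection obeying (H2) for which the antisymmetry of \cite{BM} fails whatever map is used as the braiding on $2$-forms. The curvature is a morphism of our category when $\delta^2=0$, and for projective modules this can be arranged exactly when (H2) holds throughout the class.

There are two further applications. It is asked in \cite{BM} what the de Rham classes defined by metric traces of the curvature measure. In characteristic zero we show that they are invariants of the bimodule, metric and braiding together, and that they can vary with the braiding. We also obtain a contracted Bianchi identity, and under (H2) a divergence free Einstein tensor, for quantum Levi-Civita connections that preserve a volume form. We do not solve the Einstein tensor problem raised in \cite{BM} without that condition.

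The closest earlier construction is due to Dimakis \cite{Dim}. For a single connection he considered the operator algebra generated by $A$ under commutators with $\nabla$, noted that its differential does not square to zero, and then passed to a quotient as in \cite{DMMM}. We use his idea, but take no quotient and let the larger algebra act on both sides, which makes tensor products possible. Curved DG bimodules are discussed in \cite{Brz}. Failures of additivity of curvature were noted in other settings in \cite{KLS,AS}. Bianchi identities for triangular Hopf algebra symmetry are developed in \cite{Asc}, and conserved tensors on certain graphs appear in \cite{Maj}. Our proof of invariance of the trace classes is Chern's transgression argument, used in \cite[Theorem 4.3]{BM} for cycles and in \cite{Dur} for regular connections on quantum principal bundles. Our Einstein tensor is modelled on the classical forms of Cartan and Lovelock \cite{Lov}.

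Section~\ref{secpre} fixes notation and Section~\ref{seccov} introduces covers. Section~\ref{secDG} contains the main theorems, Section~\ref{secapp} the applications and Section~\ref{secex} the examples and counterexamples.

\section{Preliminaries}\label{secpre}

Let $A$ be a unital algebra over a field $\kk$. From now on $\tens$ means $\tens_A$. The calculus $\Omega$ is a differential graded algebra generated by $\Omega^0=A$ under $\extd$ and $\wedge$. It is \emph{quadratic} if it is the quotient of the tensor algebra $T_A\Omega^1$ by the ideal generated by $\ker\wedge\subseteq\Omega^1\tens\Omega^1$. It is the \emph{maximal prolongation} if in addition the bimodule $\ker\wedge$ is generated by the elements $\sum\extd a_j\tens\extd b_j$ with $\sum a_j\extd b_j=0$.

A left connection $\nabla_E:E\to\Omega^1\tens E$ obeys $\nabla_E(ae)=\extd a\tens e+a\nabla_Ee$. It extends to $\Omega\tens E$ by
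\begin{equation}\label{D}
D_E(\omega\tens e)=\extd\omega\tens e+(-1)^{|\omega|}\omega\wedge\nabla_Ee,
\end{equation}
and its curvature is $R_E=D_E^2$. Left connections are the objects of the DG category $\AG$ of \cite[Theorem 3.2]{BM}. As there, the differential of a DG category is not required to square to zero. A morphism of degree $n$ is a left module map $\phi:E\to\Omega^n\tens F$. We extend it by $\phi(\omega\tens e)=(-1)^{n|\omega|}\omega\wedge\phi(e)$ and compose as operators, which differs from \cite{BM} by the sign $(-1)^{|\phi||\psi|}$. The differential is
\begin{equation}\label{dn}
\dn\phi=D_F\phi-(-1)^n\phi D_E.
\end{equation}
We call $\phi$ \emph{closed} if $\dn\phi=0$, and \emph{parallel} if also $n=0$. Composites of closed morphisms are closed, and the second Bianchi identity says that $R_E$ is closed. Morphisms from $(A,\extd)$ to $F$ are elements of $\Omega\tens F$, with $\dn=D_F$.

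A left connection on a bimodule is a \emph{bimodule connection} if $\nabla_E(ea)=(\nabla_Ee)a+\sigma_E(e\tens\extd a)$ for a bimodule map $\sigma_E$. For any left connection $F$ one then has a connection \cite{BDMS}
\begin{equation}\label{tensconn}
\nabla_{E\tens F}=\nabla_E\tens\id+(\sigma_E\tens\id)(\id\tens\nabla_F),
\end{equation}
which is a bimodule connection if $F$ is. A parallel bimodule map intertwines the braidings, so its tensor product with a parallel map is parallel. We write
\[
\sigma_E^{(2)}=(\id\wedge\sigma_E)(\sigma_E\tens\id):E\tens\Omega^1\tens\Omega^1\to\Omega^2\tens E.
\]
The rule $(\omega\tens e)\cdot\xi=\omega\wedge\sigma_E(e\tens\xi)$ makes $\Omega\tens E$ a right $T_A\Omega^1$-module. Hypothesis (H1), called \emph{extendability}, says that this action factors through $\Omega$. By \cite[Lemma 5.2]{BM}, (H1) and (H2) imply
\begin{equation}\label{BMlemma}
D_E(e\cdot\omega)=(\nabla_Ee)\cdot\omega+e\cdot\extd\omega,\qquad e\in E,\ \omega\in\Omega.
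\end{equation}
The category $\AGA$ has the connections obeying (H1) and (H2) as objects. Its morphisms are those of $\AG$ that commute with the right actions of $A$ and $\Omega^1$.

A \emph{quantum metric} on $E$ is a central element $g=g^1\tens g^2\in E\tens E$ (sum understood) with a bimodule map $(\ ,\ ):E\tens E\to A$ such that $(e,g^1)g^2=e=g^1(g^2,e)$. It makes $E$ finitely generated projective on each side. A \emph{quantum Levi-Civita connection} is a bimodule connection on $\Omega^1$ with $\wedge\nabla=\extd$ and $\nabla g=0$.

Finally, an $n$-cycle is a linear map $\int:\Omega^n\to\kk$ vanishing on exact forms and graded commutators. Let $E$ be a bimodule with a left connection and a finite left dual basis $e^j,e_j$, and put $\Tr_{\int}\phi=\sum_j\int(\id\tens e_j)\phi(e^j)$. Then \cite[Proposition 4.2]{BM} says that
\begin{equation}\label{stokes}
\Tr_{\int}(\dn\psi)=0\quad\text{for every morphism $\psi$ of degree $n-1$ from $E$ to $E$ in }\AG.
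\end{equation}

\section{Covers of a differential calculus}\label{seccov}

\begin{definition}
A \emph{cover} of $\Omega$ is an $\mathbb N$-graded algebra $\Lambda$ with a graded derivation $\delta$ of degree $1$ and a map of graded algebras $\pi:\Lambda\to\Omega$, such that $\pi\delta=\extd\pi$, the map $\pi$ is bijective in degrees $0$ and $1$, and $\Lambda$ is generated by $A$ under $\delta$ and products.
\end{definition}

To construct the largest cover, take the free algebra on symbols $\delta^ka$ of degree $k\ge0$, linear in $a\in A$, with the evident graded derivation $\delta$. Let $U$ be its quotient by the smallest $\delta$-stable ideal that contains the relations of $A$ in degree $0$, and contains $\sum a_j\delta b_j$ whenever $\sum a_j\extd b_j=0$. Let $\pi:U\to\Omega$ send $\delta^ka$ to $\extd^ka$.

\begin{lemma}\label{size}
The algebra $U$ is a cover, and the covers of $\Omega$ are the quotients $U/I$ by graded $\delta$-stable ideals $I\subseteq\ker\pi$. If $\Omega^1$ is generated by $N$ elements as a left module, then $U^n$ is generated by $N(N+1)^{n-1}$ elements for $n\ge1$.
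\end{lemma}
\begin{proof}
Clearly $U^0=A$. By the Leibniz rule $U^1$ is spanned by the elements $a\delta b$, so $U^1=\Omega^1$. The relations of $U$ hold in any cover, which proves the first sentence.

The space $U^{n+1}$ is spanned by elements $a(\delta^kb)u$ with $k\ge1$, and $(\delta^kb)u=\delta((\delta^{k-1}b)u)\pm(\delta^{k-1}b)\delta u$. Induction on $k$ gives
\begin{equation}\label{span}
U^{n+1}=\Omega^1U^n+A\,\delta U^n.
\end{equation}
Hence if the $\xi_i$ generate $\Omega^1$ and the $u_j$ generate $U^n$, then the $\xi_iu_j$ and $\delta u_j$ generate $U^{n+1}$.
\end{proof}

Since $\Lambda^1=\Omega^1$, formula (\ref{D}) with $\delta$ in place of $\extd$ defines $D_E$ on $\Lambda\tens E$ for every left connection $E$. We write $\hat R_E=D_E^2$ for this operator's square. It reduces to $R_E$ under $\pi$.

\begin{definition}
A bimodule connection $E$ is \emph{admissible} for $\Lambda$ if the right action of $A$ on $\Lambda\tens E$ extends to a graded $\Lambda$-bimodule structure with
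\begin{equation}\label{rleib}
D_E(m\cdot u)=(D_Em)\cdot u+(-1)^{|m|}m\cdot\delta u,\qquad m\in\Lambda\tens E,\ u\in\Lambda.
\end{equation}
\end{definition}

Such an action is unique, since (\ref{rleib}) determines the action of $\delta u$ from that of $u$. In degree $1$ it is $e\cdot\xi=\sigma_E(e\tens\xi)$.

\begin{proposition}\label{adm}
Let $E$ be a bimodule connection.
\begin{enumerate}
\item $E$ is admissible for $U$.
\item $E$ is admissible for $U/I$ if and only if $(U\tens E)\cdot I\subseteq I(U\tens E)$.
\item $E$ is admissible for $\Omega$ if and only if it obeys {\rm (H1)} and {\rm (H2)}.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $B$ be the graded algebra of left $U$-linear endomorphisms of $U\tens E$, written on the right. For $\beta\in B$ put
\[
m\,\partial\beta=(-1)^{|m|}\big(D_E(m\beta)-(D_Em)\beta\big).
\]
When $m$ is replaced by $um$, the two terms containing $\delta u$ cancel, so $\partial\beta\in B$. Expanding $D_E(m\beta\beta')$ shows that $\partial$ is a graded derivation. Let $r_a\in B^0$ be right multiplication by $a$. For $e\in E$ we have
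\[
e\sum r_{a_j}\partial r_{b_j}=\sigma_E\Big(e\tens\sum a_j\extd b_j\Big),
\]
and $E$ generates $U\tens E$. Hence $\delta^ka\mapsto\partial^kr_a$ respects the relations of $U$. It defines an algebra map $U\to B$ intertwining $\delta$ with $\partial$, which is the required action.

(2) The quotient $(U/I)\tens E=(U\tens E)/I(U\tens E)$ inherits a right $U$-action obeying (\ref{rleib}). It is the only such action extending that of $A$, so $E$ is admissible exactly when $I$ acts by zero.

(3) In particular $U$ always acts on $\Omega\tens E$. Applying (\ref{rleib}) twice there gives
\begin{equation}\label{defect}
R_E(m\cdot u)=(R_Em)\cdot u+m\cdot\delta^2u,\qquad\text{so}\qquad e\cdot\delta^2a=R_E(ea)-R_E(e)a.
\end{equation}
If the action factors through $\Omega$, then (H1) holds, and (H2) follows from (\ref{defect}). The converse follows from (\ref{BMlemma}) and (\ref{D}).
\end{proof}

\section{The DG category $\AGA(\Lambda)$}\label{secDG}

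\subsection{Construction and monoidal structure}

Let $\AGA(\Lambda)$ have the bimodule connections admissible for $\Lambda$ as objects. A morphism of degree $n$ is a linear map $\phi:\Lambda\tens E\to\Lambda\tens F$ of degree $n$ with
\[
\phi(um\cdot u')=(-1)^{n|u|}u\,\phi(m)\cdot u',\qquad u,u'\in\Lambda.
\]

\begin{theorem}\label{main}
For every cover $\Lambda$, the category $\AGA(\Lambda)$ with differential {\rm(\ref{dn})} is a monoidal DG category. The product of objects is {\rm(\ref{tensconn})}, and the product of morphisms obeys
\[
(\phi\boxtimes\psi)(\phi'\boxtimes\psi')=(-1)^{|\psi||\phi'|}\phi\phi'\boxtimes\psi\psi',\qquad
\dn(\phi\boxtimes\psi)=\dn\phi\boxtimes\psi+(-1)^{|\phi|}\phi\boxtimes\dn\psi.
\]
Moreover:
\begin{enumerate}
\item $D_E\hat R_E=\hat R_ED_E$ and $\dn\dn\phi=\hat R_F\phi-\phi\hat R_E$, and on $(\Lambda\tens E)\tens_\Lambda(\Lambda\tens F)$,
\begin{equation}\label{add}
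\hat R_{E\tens F}(m\tens_\Lambda m')=\hat R_Em\tens_\Lambda m'+m\tens_\Lambda\hat R_Fm'.
\end{equation}
If $\delta^2=0$, then $\hat R_E$ is a closed morphism and $\hat R_{E\tens F}=\hat R_E\boxtimes\id+\id\boxtimes\hat R_F$.
\item Reduction modulo $\ker\pi$ is a DG functor $\AGA(\Lambda)\to\AG$.
\item The objects of $\AGA(U)$ are all bimodule connections, while $\AGA(\Omega)=\AGA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Morphisms clearly compose. In $\dn\phi(m\cdot u)$, both $D_F\phi$ and $(-1)^n\phi D_E$ produce the extra term $(-1)^{n+|m|}\phi(m)\cdot\delta u$. In $\dn\phi(um)$ both produce $(-1)^{n|u|}\delta u\,\phi(m)$. These terms cancel, so $\dn\phi$ is a morphism of degree $n+1$. Being a graded commutator, $\dn$ obeys the Leibniz rule for composition.

Identify $\Lambda\tens E\tens F$ with the $\Lambda$-bimodule $(\Lambda\tens E)\tens_\Lambda(\Lambda\tens F)$ and consider
\begin{equation}\label{Dtens}
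m\tens_\Lambda m'\longmapsto D_Em\tens_\Lambda m'+(-1)^{|m|}m\tens_\Lambda D_Fm'.
\end{equation}
By (\ref{rleib}) for $E$, its value on the pair $(m\cdot u,m')$ is
\[
D_Em\tens_\Lambda um'+(-1)^{|m|}m\tens_\Lambda\big(\delta u\,m'+(-1)^{|u|}uD_Fm'\big),
\]
which is also its value on $(m,um')$. So (\ref{Dtens}) is well defined. It obeys the left Leibniz rule and restricts to (\ref{tensconn}) in degree $0$, hence it equals $D_{E\tens F}$. It obeys (\ref{rleib}) because $D_F$ does, so $E\tens F$ is admissible.

Put $(\phi\boxtimes\psi)(m\tens_\Lambda m')=(-1)^{|\psi||m|}\phi m\tens_\Lambda\psi m'$. This is the usual tensor product of graded bimodule maps. It is therefore well defined, associative and unital with unit object $(A,\extd)$, and obeys the stated composition rule. Taking its graded commutator with (\ref{Dtens}) gives the rule for $\dn$.

The first two identities in (1) follow from $\hat R=D^2$. On squaring (\ref{Dtens}), the terms $D_Em\tens_\Lambda D_Fm'$ occur with opposite signs, which gives (\ref{add}). The two Leibniz rules give
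\[
\hat R_E(um\cdot u')=(\delta^2u)m\cdot u'+u(\hat R_Em)\cdot u'+um\cdot\delta^2u',
\]
and this proves the rest of (1). Part (2) holds because morphisms and the operators $D$ preserve the submodules $(\ker\pi)(\Lambda\tens E)$. Part (3) follows from Proposition~\ref{adm} and the fact that $A$ and $\Omega^1$ generate the algebra $\Omega$.
\end{proof}

The proofs of (\ref{Dtens}) and (\ref{add}) need only a left connection on $F$. Taking $\Lambda=U$ and reducing modulo $\ker\pi$, we obtain
\begin{equation}\label{master}
R_{E\tens F}(e\tens f)=R_Ee\tens f+e\cdot\hat R_Ff\ \in\ \Omega^2\tens E\tens F
\end{equation}
for any bimodule connection $E$ and left connection $F$. Here the first factor of $\hat R_Ff\in U^2\tens F$ acts on $e\in\Omega\tens E$.

\subsection{The smallest cover}

Let $\CS$ be a class of bimodule connections containing $(A,\extd)$ and closed under tensor products, for example the tensor powers of a connection on $\Omega^1$.

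\begin{theorem}\label{minimal}
Among the covers for which every member of $\CS$ is admissible, there is a unique one, $\Omega_\CS=U/I_\CS$, that is a quotient of all the others.
\begin{enumerate}
\item $\Omega_\CS=\Omega$ if and only if every member of $\CS$ obeys {\rm (H1)} and {\rm (H2)}.
\item If $\Omega^n=0$ then $\Omega_\CS^n=0$. If $\Omega^1$ has $N$ left generators, then $\Omega^n_\CS$ needs at most $N(N+1)^{n-1}$.
\item If the members of $\CS$ are left projective, then
\[
I_\CS=\{u\in U:\ (\Omega\tens E)\cdot u=0\text{ for all }E\in\CS\},
\]
and $\delta^2=0$ on $\Omega_\CS$ if and only if every member of $\CS$ obeys {\rm (H2)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the graded $\delta$-stable ideals $I\subseteq\ker\pi$ that satisfy Proposition~\ref{adm}(2) for all $E\in\CS$. The zero ideal is one, and any sum of them is another, so there is a largest, $I_\CS$. Part (1) is Proposition~\ref{adm}(3). If $\Omega^n=0$ then $U^{\ge n}$ is such an ideal, and together with Lemma~\ref{size} this gives (2).

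For (3), call the displayed set $I'$. It is a graded ideal, it is $\delta$-stable by (\ref{rleib}), and it lies in $\ker\pi$ because $A\in\CS$. It contains $I_\CS$, since $I_\CS$ already annihilates $\Omega_\CS\tens E$. Conversely, let $u\in I'$ and $f\in F\in\CS$. Choose a possibly infinite dual basis $f^j,f_j$ of $F$. In $U\tens F$ we then have a finite sum
\[
f\cdot u=\sum u_j\tens f^j,\qquad u_j=(\id\tens f_j)(f\cdot u).
\]
For $e\in E\in\CS$ we have $(e\tens f)\cdot u=0$ in $\Omega\tens E\tens F$. Applying $f_j$ to the last factor gives $e\cdot u_j=0$ in $\Omega\tens E$. Hence $u_j\in I'$, so $I'$ satisfies Proposition~\ref{adm}(2) and $I'=I_\CS$.

Finally, $\delta^2$ is a derivation commuting with $\delta$, so it vanishes on $\Omega_\CS$ exactly when $\delta^2A\subseteq I'$. By (\ref{defect}) this is (H2).
\end{proof}

The bound in (2) is attained in Proposition~\ref{weyl}. Next we show that (H1) in degree $2$ and (H2) are needed for any formula that expresses $R_{E\tens F}$ through $E$ and the curvature of an arbitrary $F$.

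\begin{theorem}\label{necessary}
The following are equivalent for a bimodule connection $E$.
\begin{enumerate}
\item Whenever two left connections on a free module $F$ of finite rank have equal curvature, so do the resulting connections on $E\tens F$.
\item $R_E$ is a bimodule map and $\sigma_E^{(2)}$ vanishes on $E\tens\ker\wedge$.
\end{enumerate}
If $\Omega$ is quadratic, they are equivalent to $E\in\AGA$.
\end{theorem}
\begin{proof}
By (\ref{span}), $U^2=\Omega^1\Omega^1+A\,\delta^2A$. So by (\ref{defect}), condition (2) says that $U^2\cap\ker\pi$ annihilates $\Omega\tens E$, and (1) then follows from (\ref{master}).

Assume (1). On a free module with basis $f_0,f_1$, put $\nabla f_0=t\,\extd a\tens f_1$ and $\nabla f_1=0$ for $t=0,1$. Then $\hat Rf_0=t\,\delta^2a\tens f_1$, so both connections are flat, and (\ref{master}) gives $e\cdot\delta^2a=0$. Thus $R_E$ is a bimodule map. Next write an element of $\ker\wedge$ as $\sum_{i=1}^l\xi_i\tens\extd c_i$. On a basis $f_0,\dots,f_{l+1}$ put
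\[
\nabla f_0=\sum\xi_i\tens f_i,\qquad\nabla f_i=t\,\extd c_i\tens f_{l+1}\quad(1\le i\le l),\qquad\nabla f_{l+1}=0.
\]
Then $\hat Rf_0=\sum\delta\xi_i\tens f_i-t\sum\xi_i\delta c_i\tens f_{l+1}$ and $\hat Rf_i=t\,\delta^2c_i\tens f_{l+1}$. So $R_F$ does not depend on $t$, and (\ref{master}) gives $e\cdot\sum\xi_i\delta c_i=0$. This proves (2). For quadratic $\Omega$, the condition on $\sigma_E^{(2)}$ is (H1).
\end{proof}

\section{Curvature identities and characteristic classes}\label{secapp}

\subsection{Riemann antisymmetry}

We now rewrite (\ref{master}) without reference to covers. For a left connection $F$, define a left submodule of $A\tens_\kk F$ and two maps on it by
\[
\mathcal N=\Big\{\sum a_i\tens_\kk f_i:\ \sum a_i\nabla f_i=0\Big\},\qquad
\mu=\sum a_if_i,\qquad\rho=-\sum\extd a_i\tens\nabla f_i.
\]
Both $\mu:\mathcal N\to F$ and $\rho:\mathcal N\to\Omega^1\tens\Omega^1\tens F$ are left linear, the latter because $\extd a\tens\sum a_i\nabla f_i=0$. An element of $\mu^{-1}(f)$ will be called a \emph{normal presentation} of $f$.

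\begin{theorem}\label{formula}
Let $E$ be any bimodule connection and $F$ any left connection.
\begin{enumerate}
\item Every $f\in F$ has a normal presentation $\nu=\sum a_i\tens_\kk f_i$. For each of them, $(\wedge\tens\id)\rho(\nu)=R_Ff$ and
\[
R_{E\tens F}(e\tens f)=\sum R_E(ea_i)\tens f_i+(\sigma_E^{(2)}\tens\id)(e\tens\rho(\nu)).
\]
\item If $F$ is projective, one can choose $\nu$ to depend left linearly on $f$. The first term is then a left module map $R_E\tens_\nu\id$ on $E\tens F$, the map $\tilde R_F=\rho\circ\nu$ is a left linear lift of $R_F$, and
\begin{equation}\label{new}
R_{E\tens F}=R_E\tens_\nu\id+(\sigma_E^{(2)}\tens\id)(\id\tens\tilde R_F).
\end{equation}
\item If also $\Omega$ is the maximal prolongation, every left linear lift $F\to\Omega^1\tens\Omega^1\tens F$ of $R_F$ arises in this way.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\nabla f=\sum b_j\extd c_j\tens h_j$, then $1\tens_\kk f-\sum(b_j\tens_\kk c_jh_j-b_jc_j\tens_\kk h_j)$ is a normal presentation. For any normal presentation, $\nabla f=\sum\extd a_i\tens f_i$, so in $U^2\tens F$,
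\[
\hat R_Ff=\sum\delta^2a_i\tens f_i-\sum\delta a_i\,\nabla f_i.
\]
Applying $\pi$ gives $R_Ff=(\wedge\tens\id)\rho(\nu)$. By (\ref{defect}), $\sum(e\cdot\delta^2a_i)\tens f_i=\sum R_E(ea_i)\tens f_i-R_Ee\tens f$. Substituting in (\ref{master}) proves (1).

For (2), split the surjection $\mu$. Left linearity of $\nu$ makes each term balanced over $A$.

For (3), consider $x=\sum\extd a_j\tens\extd b_j$ with $\sum a_j\extd b_j=0$. By adding a pair with $b_j=1$ we may assume $\sum a_jb_j=0$, and then $\sum(\extd a_j)b_j=0$. Replacing $(a_j,b_j)$ by $(ca_j,b_jc')$ replaces $x$ by $cxc'$, so every element of $\ker\wedge$ has this form. Now $\sum a_j\tens_\kk b_jf$ lies in $\ker\mu\subseteq\mathcal N$, and $\rho$ sends it to $-x\tens f$. Thus $\rho$ maps $\ker\mu$ onto $\ker(\wedge\tens\id)$. By projectivity, the difference between a given lift and $\rho\circ\nu$ factors through $\ker\mu$, and we add this factorisation to $\nu$.
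\end{proof}

A left linear $\nu$ amounts to a lift of $\nabla_F$ to the universal calculus, as in \cite{CQ}. Under (H2) the first term of (\ref{new}) is that of (\ref{old}), and under (H1) so is the second.

\begin{corollary}[Riemann antisymmetry]\label{antisym}
Let $E$ be any bimodule connection preserving a quantum metric $g$. For every $\nu$ as in Theorem~\ref{formula}(2),
\[
\big(R_E\tens_\nu\id+(\sigma_E^{(2)}\tens\id)(\id\tens\tilde R_E)\big)g=0.
\]
\end{corollary}
\begin{proof}
The module $E$ is projective, and $\nabla g=0$ implies $R_{E\tens E}\,g=0$.
\end{proof}

For a degenerate $g$ with $\nabla g=0$, the same identity holds term by term in the form of Theorem~\ref{formula}(1).

\subsection{Metric traces}

Let $\mathcal Z_E$ be the algebra of endomorphisms of $E$ in $\AG$ that commute with the right action of $U$ on $\Omega\tens E$.

\begin{lemma}\label{Z}
The algebra $\mathcal Z_E$ is stable under $\dn$, and $\dn(\phi\tens\id_F)=\dn\phi\tens\id_F$ for $\phi\in\mathcal Z_E$ and any left connection $F$. Under {\rm (H2)}, $R_E\in\mathcal Z_E$ and the action of $U$ depends only on the bimodule $E$ and on $\sigma_E$.
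\end{lemma}
\begin{proof}
The first sentence is proved as in Theorem~\ref{main}, using (\ref{Dtens}) on $(\Omega\tens E)\tens_U(U\tens F)$. The annihilator of $\Omega\tens E$ in $U$ is a $\delta$-stable ideal. Under (H2) it contains $\delta^2A$, hence all $\delta^ka$ with $k\ge2$, hence $\delta^2U$. So the action is determined by those of $A$ and $\Omega^1$, and $R_E\in\mathcal Z_E$ by (\ref{defect}).
\end{proof}

\begin{theorem}\label{classes}
Let $E$ be a bimodule connection obeying {\rm (H2)}, and let $g:A\to E\tens E$ and $(\ ,\ ):E\tens E\to A$ be parallel bimodule maps. Then the forms
\[
c_n=(\ ,\ )\circ(R_E^n\tens\id)\circ g\ \in\ \Omega^{2n}
\]
are closed. In characteristic zero, their de Rham classes are the same for all such connections with the same braiding.
\end{theorem}
\begin{proof}
Put $\mathrm{tr}_g\phi=(\ ,\ )\circ(\phi\tens\id)\circ g$ for $\phi\in\mathcal Z_E$. Lemma~\ref{Z} gives $\extd\,\mathrm{tr}_g\phi=\mathrm{tr}_g\dn\phi$, so $\extd c_n=0$.

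Two such connections $\nabla,\nabla'$ with the same braiding define the same action of $U$. Hence $\alpha=D'-D\in\mathcal Z_E$, and $D_t=D+t\alpha$ obeys (\ref{rleib}) for this action. So $D_t$ has the same braiding and obeys (H2). The maps $g$ and $(\ ,\ )$ remain parallel, since (\ref{tensconn}) is affine in $t$. The curvature $R_t$ is polynomial in $t$ with derivative $\dn_t\alpha$, and $\dn_tR_t=0$. Therefore
\[
\frac{\extd}{\extd t}\,\mathrm{tr}_gR_t^n=\extd\,\mathrm{tr}_g\sum_{i=0}^{n-1}R_t^i\,\alpha\,R_t^{n-1-i}.
\]
Integrate this polynomial identity from $0$ to $1$.
\end{proof}

Closedness under both (H1) and (H2) is \cite[Corollary 5.11]{BM}. Proposition~\ref{weyl} shows that the braiding must be held fixed.

\subsection{The contracted Bianchi identity}

Let $\nabla$ be a quantum Levi-Civita connection with curvature $R$, and let $n\ge3$. Suppose that $\nabla$ \emph{preserves a volume form}, by which we mean that we are given a bimodule map $\varepsilon:\Omega^n\to A$ with $\varepsilon\circ\wedge:(\Omega^1)^{\tens n}\to A$ parallel. Define $*:\Omega^{n-1}\to\Omega^1$ by $*\omega=g^1\varepsilon(g^2\wedge\omega)$. Then
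\[
H=*\circ\wedge=(\id\tens\varepsilon\circ\wedge)(g\tens\id):(\Omega^1)^{\tens(n-1)}\to\Omega^1
\]
is parallel. For any left connection $F$, let $\Gamma$ be the morphism of degree $1$ from $F$ to $\Omega^1\tens F$ given by $f\mapsto g^1\tens(g^2\tens f)$. Under (H2), let $\Pi$ be the morphism of degree $2$ from $F$ to $\Omega^1\tens\Omega^1\tens F$ given by $f\mapsto R(g^1)\tens g^2\tens f$. In powers of $\Gamma$ and $\Pi$, the object $F$ changes at each step.

\begin{theorem}\label{einstein}
Let $\nabla$ be a quantum Levi-Civita connection preserving a volume form.
\begin{enumerate}
\item Suppose {\rm (H2)} holds. For $2\le2k\le n-1$, put $L_k=H\,\Gamma^{n-1-2k}\,\Pi^k(1)\in\Omega^{n-1}\tens\Omega^1$. Then $G_k=(*\tens\id)L_k\in\Omega^1\tens\Omega^1$ is divergence free:
\[
((\ ,\ )\tens\id)\nabla G_k=0.
\]
\item Without {\rm (H2)}, let $\int$ be any $n$-cycle. For $Y\in\Omega^1\tens\Omega^1$ put $\iota_Y(\xi)=(\sigma\tens\id)(\xi\tens Y)$, a morphism of degree $1$ from $\Omega^1$ to $\Omega^1\tens\Omega^1$. Then the functional $\mathcal E(Y)=\Tr_{\int}(R\,H\,\Gamma^{n-3}\,\iota_Y)$ obeys $\mathcal E(\nabla X)=0$ for all $X\in\Omega^1$.
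\end{enumerate}
\end{theorem}
\begin{proof}
Zero torsion gives $\wedge\sigma(\xi\tens\extd a)=\extd(\xi a)-(\extd\xi)a=-\xi\wedge\extd a$. Hence
\[
(\wedge\tens\id)\nabla(\xi\tens f)=\extd\xi\tens f-\xi\wedge\nabla f=D_F(\xi\tens f).
\]
This says that the identity of $\Omega^1\tens F$, viewed as a morphism $\tau$ of degree $1$ from $\Omega^1\tens F$ to $F$, is closed. So $\Gamma=\tau\circ(g\tens\id)$ is closed. Closedness of $\tau^p$ reads
\begin{equation}\label{torsion}
(\wedge\tens\id)\nabla=D_F(\wedge\tens\id):(\Omega^1)^{\tens p}\tens F\to\Omega^{p+1}\tens F.
\end{equation}

(1) By Lemma~\ref{Z}, $\Pi=(R\tens\id)\circ(g\tens\id)$ is closed, so $DL_k=0$. Write $L_k=(\wedge\tens\id)Z$ with $Z\in(\Omega^1)^{\tens(n-1)}\tens\Omega^1$. Then $G_k=(H\tens\id)Z$ and $\nabla G_k=(\id\tens H\tens\id)\nabla Z$. Since $(\xi,*\omega)=\varepsilon(\xi\wedge\omega)$, equation (\ref{torsion}) gives
\[
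((\ ,\ )\tens\id)\nabla G_k=(\varepsilon\circ\wedge\tens\id)\nabla Z=(\varepsilon\tens\id)DL_k=0.
\]

(2) The left module map $j_X(\xi)=\xi\tens X$ has $\dn j_X=\iota_{\nabla X}$ by (\ref{tensconn}). As $RH\Gamma^{n-3}$ is closed, $RH\Gamma^{n-3}\iota_{\nabla X}=\pm\dn(RH\Gamma^{n-3}j_X)$. Now apply (\ref{stokes}).
\end{proof}

On an oriented Riemannian $n$-manifold, contracting the two copies of $\varepsilon$ shows that $G_k$ is a nonzero constant times the Lovelock tensor
\[
\delta^{a\,c_1\dots c_{2k}}_{b\,d_1\dots d_{2k}}\,R^{d_1d_2}{}_{c_1c_2}\cdots R^{d_{2k-1}d_{2k}}{}_{c_{2k-1}c_{2k}}.
\]
Up to normalisation, $G_1$ is therefore the Einstein tensor, and on a closed manifold $\mathcal E$ is integration against it. So part (2) is the weak form of the conservation law.

\section{Examples}\label{secex}

In this section $\kk$ has characteristic zero.

\subsection{A flat connection on $\Omega^1(S_3)$ with curved tensor square}

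Let $A=\kk(S_3)$ with the calculus of \cite[Section 6.1]{BM}. It has basic forms $e_u,e_v,e_w$ labelled by the transpositions, with $e_xf=f(\,\cdot\,x)e_x$. For $\{x,y,z\}=\{u,v,w\}$ the quadratic relations are
\[
e_x\wedge e_x=0,\qquad e_x\wedge e_y+e_y\wedge e_z+e_z\wedge e_x=0.
\]
The differential is the graded commutator with $\theta=e_u+e_v+e_w$, and $\theta\wedge\theta=0$. Since $xy=yz=zx$, we obtain a bimodule map and a bimodule connection from
\begin{gather*}
\sigma(e_x\tens e_x)=0,\qquad\sigma(e_x\tens e_y)=-e_x\tens e_y+e_y\tens e_z+e_z\tens e_x,\\
\nabla\xi=\theta\tens\xi-\sigma(\xi\tens\theta).
\end{gather*}
This is one of the flat connections listed in \cite{BM}.

\begin{proposition}
This connection has $R_{\Omega^1}=0$ and $R_{\Omega^1\tens\Omega^1}\ne0$. Hence no bilinear product $\boxtimes$ of morphisms in $\AG$ satisfies $R_{E\tens F}=R_E\boxtimes\id+\id\boxtimes R_F$ for all bimodule connections.
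\end{proposition}
\begin{proof}
On every tensor power, $Dm=\theta\wedge m-(-1)^{|m|}m\cdot\theta$, so $Rm=-m\cdot\theta\cdot\theta$. The basis $m_x=\theta-e_x$ of $\Omega^1$ obeys $m_x\cdot\theta=2e_x\tens m_x$. Thus $Rm_x=-4e_x\wedge e_x\tens m_x=0$, while $R(e_u\tens m_v)=-4(e_u\cdot e_v\cdot e_v)\tens m_v$. Finally,
\begin{align*}
e_u\cdot e_v\cdot e_v&=e_v\wedge\sigma(e_w\tens e_v)+e_w\wedge\sigma(e_u\tens e_v)\\
&=-(e_v\wedge e_w+e_w\wedge e_u)\tens e_v+(e_v\wedge e_u+e_w\wedge e_v)\tens e_w\\
&=e_u\wedge e_v\tens e_v-e_u\wedge e_w\tens e_w\ne0.\qedhere
\end{align*}
\end{proof}

\subsection{The bicrossproduct spacetime}

Let $A$ be generated by $r^{\pm1},t$ with $[r,t]=\lambda r$ and $\lambda\ne0$, with the calculus of \cite{BMgrav} and \cite[Section 6.3]{BM}. The forms $\extd r$ and $v=r\,\extd t-t\,\extd r$ are a central basis of $\Omega^1$. Moreover $\Omega^2$ is free on $\Vol$ and $\Omega^3=0$, with
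\[
\Vol=v\wedge\extd r=-\extd r\wedge v,\qquad\extd r\wedge\extd r=0,\qquad v\wedge v=\lambda\Vol,\qquad\extd v=-2r^{-1}\Vol.
\]
For a vector space $V$ with endomorphisms $P,Q$, define a \emph{homogeneous} connection on $E=A\tens_\kk V$ by
\[
\nabla e=r^{-1}(v\tens Pe+\extd r\tens Qe),\qquad e\in V.
\]
Checking on generators shows that $[f,r^{-1}]$ is $\lambda$ times the coefficient of $v$ in $\extd f$. So this is a bimodule connection, with
\[
e\cdot\extd r=\extd r\tens e,\qquad e\cdot v=v\tens Ke+\lambda\,\extd r\tens Qe,\qquad K=1+\lambda P.
\]
From $\extd(r^{-1}v)=-r^{-2}\Vol$ one finds
\[
Re=-r^{-2}\Vol\tens Ce,\qquad\lambda C=K^2-K+[Q,K].
\]
The curved quantum Levi-Civita connection of \cite{BMgrav} is homogeneous, with $V$ spanned by $\extd r,v$ and $g\in V\tens V$.

\begin{proposition}
The class $\CS$ of homogeneous connections is closed under tensor products, and
\[
C_{E\tens F}=C_E\tens K_F^2+K_E\tens C_F.
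\]
In particular $(C\tens K^2+K\tens C)g=0$ for every parallel $g\in V\tens V$. The cover $\Omega_\CS$ vanishes above degree $2$. Its degree $2$ part is free on $v\,\extd r$ and $\chi=v^2-\lambda v\,\extd r$, with
\[
(\extd r)^2=0,\qquad v\,\extd r+\extd r\,v=0,\qquad\delta^2r=0,\qquad\delta^2t=-2\lambda^{-1}r^{-2}\chi.
\]
\end{proposition}
\begin{proof}
Formula (\ref{tensconn}) gives $K_{E\tens F}=K\tens K$ and $Q_{E\tens F}=Q\tens K+1\tens Q$. Hence
\[
\lambda C_{E\tens F}=K^2\tens K^2-K\tens K+[Q,K]\tens K^2+K\tens[Q,K]=\lambda(C\tens K^2+K\tens C).
\]
By (\ref{span}), $U^2$ is generated by $\delta^2r$, $\delta^2t$ and the four products of $v$ and $\extd r$. On $\Omega\tens E$, the elements $(\extd r)^2$ and $v\,\extd r+\extd r\,v$ act by zero, and
\[
e\cdot v\,\extd r=\Vol\tens Ke,\qquad e\cdot\chi=\lambda^2\Vol\tens Ce.
\]
Equation (\ref{defect}) and $[t,r^{-2}]=2\lambda r^{-2}$ give $e\cdot\delta^2r=0$ and $e\cdot\delta^2t=-2\lambda r^{-2}\Vol\tens Ce$. The relations now follow from Theorem~\ref{minimal}(3). If $f\,v\,\extd r+f'\chi\in I_\CS$, then acting on $A$ gives $f=0$, and acting on a curved member of $\CS$ gives $f'=0$.
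\end{proof}

Thus one extra $2$-form suffices for this model. The formula for $e\cdot\chi$ explains why extendability is equivalent to flatness here \cite[Lemma 6.2]{BM}. The formula for $e\cdot\delta^2t$ shows that (H2) is also equivalent to flatness, which corrects a remark in \cite[Section 6.3]{BM}.

\subsection{Weyl algebras}

Let $A$ be the Weyl algebra on generators $x_i,p_i$ with $[p_i,x_j]=\delta_{ij}$, and let $N$ be the number of generators. Let $\Omega$ be the tensor product of $A$ with the Grassmann algebra on the central closed forms $\extd x_i,\extd p_i$, which we also list as $\xi^1,\dots,\xi^N$. Then $\extd$ is the graded commutator with
\[
\theta=\sum_i(p_i\extd x_i-x_i\extd p_i)=\sum_ay_a\xi^a,\qquad\text{and}\qquad\theta^2=-\sum_i\omega_i,\quad\omega_i=\extd x_i\wedge\extd p_i.
\]
Let $s^0,\dots,s^N$ be square matrices of $1$-forms with constant coefficients, and put $\Theta=s^0+\sum_{a\ge1}y_as^a$. On a free bimodule with a column $\mathbf e$ of central basis elements, put $\nabla\mathbf e=(\theta-\Theta)\tens\mathbf e$. Then $\nabla(\mathbf ef)-(\nabla\mathbf e)f=[\Theta,f]\tens\mathbf e$, so this is a bimodule connection. Its curvature is $(\theta^2-\Theta^2)\tens\mathbf e$. Write $\mathbf e\cdot u=\kappa(u)\tens\mathbf e$ for $u\in U$. Then $\kappa$ is an algebra map into matrices over $\Omega$, and (\ref{rleib}) gives
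\begin{equation}\label{kappa}
\kappa(\xi^a)=s^a,\qquad\kappa(\delta u)=\Theta\kappa(u)-(-1)^{|u|}\kappa(u)\Theta.
\end{equation}

In rank one, take $s^0=0$ and $s^a=s(\xi^a)$ for a linear map $s$ on the constant $1$-forms, extended $A$-linearly and multiplicatively to $\Omega$. This gives $L_s\in\AGA$, with connection form $\theta-s(\theta)$, braiding $s$ and central curvature $\theta^2-s(\theta^2)$. By (\ref{tensconn}), $L_s\tens L_{s'}=L_{ss'}$, and $L_{\id}=(A,\extd)$.

\begin{proposition}\label{weyl}
\leavevmode
\begin{enumerate}
\item On the Weyl algebra there is a bimodule connection of finite rank such that every cover $\Lambda$ for which it is admissible has $\Lambda^n=U^n$, free of rank $N(N+1)^{n-1}$, for $1\le n\le N$.
\item There is a calculus with a quantum Levi-Civita connection obeying {\rm (H2)} such that $(R\tens\id+(\varsigma\tens\id)(\id\tens R))g\ne0$ for every bimodule map $\varsigma:\Omega^1\tens\Omega^2\to\Omega^2\tens\Omega^1$.
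\item There is a calculus with a family of objects of $\AGA$ indexed by $\kk$, all on the bimodule $A$ and preserving the metric $1\tens1$, whose classes $[c_1]$ are pairwise distinct.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take the free algebra on symbols $S^a_b$, with $0\le a\le N$ and $1\le b\le N$, modulo words of length greater than $N$. Embed it in a matrix algebra and put $s^a=\sum_bS^a_b\xi^b$. For $n\le N$, the words $s^{a_1}\cdots s^{a_n}$ are independent over $A$, since the term $S^{a_1}_1\cdots S^{a_n}_n\,\xi^1\wedge\dots\wedge\xi^n$ occurs in just one of them.

Order these words lexicographically with $s^0$ largest. By (\ref{kappa}), the image of a degree $n$ product $\delta^{k_1}\xi^{a_1}\cdots\delta^{k_l}\xi^{a_l}$ has leading word $(s^0)^{k_1}s^{a_1}\cdots(s^0)^{k_l}s^{a_l}$, with coefficient $1$. Each word not ending in $s^0$ arises exactly once, and there are $M=N(N+1)^{n-1}$ such words. Since $\kappa$ factors through $\Lambda$, the module $\Lambda^n$ contains $M$ independent elements. Lemma~\ref{size} gives surjections $A^M\to U^n\to\Lambda^n$. As $A$ is a Noetherian domain, the kernel of the composite is torsion free of rank zero, so it vanishes.

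(2) Take $N=4$. Let $s$ multiply $\extd x_1$ by $2$ and $\extd x_2$ by $-1$, and fix the $\extd p_i$. Give $\Omega^1$ the connection $L_s\oplus L_{s^{-1}}\oplus A\oplus A$ on the basis $\extd x_1,\extd x_2,\extd p_1,\extd p_2$. It preserves
\[
g=\extd x_1\tens\extd x_2+\extd x_2\tens\extd x_1+\extd p_1\tens\extd p_1+\extd p_2\tens\extd p_2.
\]
The two nonzero connection forms are $-p_1\extd x_1+2p_2\extd x_2$ and $\frac12p_1\extd x_1+2p_2\extd x_2$, with curvatures $\omega_1-2\omega_2$ and $-\frac12\omega_1-2\omega_2$. Now divide $\Omega$ by the closed central forms $\extd x_1\wedge\extd x_2$ and $\omega_1-2\omega_2$. The torsion vanishes, (H2) still holds, and
\[
(R\tens\id)g=-3\,\omega_2\tens\extd x_2\tens\extd x_1\ne0,\qquad(\id\tens R)g=-3\,\extd x_1\tens\omega_2\tens\extd x_2.
\]
The last tensor factors are different basis elements, so no $\varsigma$ can make the terms cancel.

(3) Take $N=2$ and adjoin central variables $z_1^{\pm1},z_2^{\pm1}$ with their classical calculus. Put $\zeta_i=z_i^{-1}\extd z_i$. For $c\in\kk$, let $s$ fix the $\zeta_i$ and put
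\[
s(\extd x)=\zeta_1-\extd x,\qquad s(\extd p)=c\,\zeta_2-\extd p.
\]
The formulae for $L_s$ still hold, because $s$ fixes $\extd f-[\theta,f]$ and $\extd$ is still the graded commutator with $\theta$ on forms with coefficients in the Weyl algebra. As $s^2=\id$, we have $L_s\tens L_s=(A,\extd)$, so the metric and its inverse are parallel. Now
\[
c_1=\theta^2-s(\theta^2)=c\,\zeta_1\wedge\zeta_2-\zeta_1\wedge\extd p-c\,\extd x\wedge\zeta_2,
\]
so $[c_1]=c\,[\zeta_1\wedge\zeta_2]$. The class $[\zeta_1\wedge\zeta_2]$ is nonzero, since the coefficient of $\zeta_1\wedge\zeta_2$ in an exact form has no term of degree $(0,0)$ in $z_1,z_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asc} P. Aschieri, Bianchi identities in noncommutative geometry, arXiv:2608.24536.

\bibitem{AS} P. Aschieri and A. Schenkel, Noncommutative connections on bimodules and Drinfeld twist deformation, arXiv:1210.0241.

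\bibitem{BMgrav} E.J. Beggs and S. Majid, Gravity induced from quantum spacetime, Class. Quantum Grav. 31 (2014) 035020.

\bibitem{BM} E.J. Beggs and S. Majid, Quantum Bianchi identities and characteristic classes via DG categories, arXiv:1705.08335; published as Quantum Bianchi identities via DG categories, J. Geom. Phys. 124 (2018) 350--370. Numbering refers to the preprint with the longer title.

\bibitem{BMbook} E.J. Beggs and S. Majid, \emph{Quantum Riemannian Geometry}, Grundlehren Math. Wiss. 355, Springer, 2020.

\bibitem{BDMS} K. Bresser, F. M\"uller-Hoissen, A. Dimakis and A. Sitarz, Non-commutative geometry of finite groups, J. Phys. A 29 (1996) 2705--2735.

\bibitem{Brz} T. Brzezi\'nski, Curved differential graded algebras and corings, arXiv:1301.5985.

\bibitem{CQ} J. Cuntz and D. Quillen, Algebra extensions and nonsingularity, J. Amer. Math. Soc. 8 (1995) 251--289.

\bibitem{Dim} A. Dimakis, A note on connections and bimodules, arXiv:q-alg/9603001.

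\bibitem{DMMM} M. Dubois-Violette, J. Madore, T. Masson and J. Mourad, On curvature in noncommutative geometry, J. Math. Phys. 37 (1996) 4089--4102.

\bibitem{Dur} M. Durdevi\'c, Characteristic classes of quantum principal bundles, arXiv:q-alg/9507017.

\bibitem{KLS} M. Khalkhali, G. Landi and W.D. van Suijlekom, Holomorphic structures on the quantum projective line, arXiv:0907.0154.

\bibitem{Lov} D. Lovelock, The Einstein tensor and its generalizations, J. Math. Phys. 12 (1971) 498--501.

\bibitem{Maj} S. Majid, Quantum Riemannian geometries on graphs in characteristic $p$, arXiv:2611.39915.

\end{thebibliography}

\end{document}
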